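\documentclass[reqno,english]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\claim}[1]{\medskip\noindent{\bf Claim #1:}}

\begin{document}

\title[Collapse of spike solutions]{The finite time collapse of spike solutions for a planar chemotaxis system modeling crime pattern formation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berestycki, Mei and Wei \cite{BMW} showed that a planar spike of the crime model of Short et al.\ \cite{Short} becomes unstable when the reaction time ratio is large. The cause is a degenerate nonlocal eigenvalue problem. In this paper we use the same degeneracy to settle the question of blow-up in the plane for the reduced crime model, in which offenders are neither removed nor added. For arbitrary positive diffusivities we construct an open set of radial data whose solutions blow up in finite time. The blow-up is of type II, it takes place at one point, and its profile is given by the ground state of the cubic Schr\"odinger equation. The main difficulty is that the mass which drives the collapse may leave the spike and return later. As a consequence, solutions of the full planar model exceed any prescribed bound within a fixed time. Results of this last kind were known in dimensions three and higher.
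\end{abstract}


\maketitle

\section{Introduction}

Systems of chemotaxis type were designed to explain how cells aggregate, and they now also serve to explain how human activity concentrates in space. A prominent example is the model of residential burglary due to Short et al.\ \cite{Short}. On a bounded smooth domain $\Omega\subset\R^N$ it takes the form
\begin{equation}\label{full}
\left\{\begin{aligned}
&A_t=\ve^2\Delta A-A+PA+\alpha_0, &&x\in\Omega,\ t>0,\\
&\tau P_t=D\,\nabla\cdot\Big(\nabla P-2\frac PA\nabla A\Big)-PA+\gamma_0,\quad &&x\in\Omega,\ t>0,\\
&\partial_nA=\partial_nP=0, &&x\in\partial\Omega,\ t>0.
\end{aligned}\right.
\end{equation}
The unknown $P$ is the density of offenders and $A$ is the attractiveness of a site. Each burglary makes its site more attractive and removes the offender, which accounts for the two terms $\pm PA$. The constants $\alpha_0,\gamma_0\ge0$ are sources, $\ve^2$ and $D$ are diffusivities, and $\tau$ is the reaction time ratio.

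If we keep $d=D/\tau$ fixed and let $\tau\to\infty$, the number of offenders becomes constant and we obtain the \emph{reduced model}
\begin{equation}\label{red}
\left\{\begin{aligned}
&A_t=\ve^2\Delta A-A+PA+\alpha_0, &&x\in\Omega,\ t>0,\\
&P_t=d\,\nabla\cdot\Big(\nabla P-2\frac PA\nabla A\Big),\quad &&x\in\Omega,\ t>0,\\
&\partial_nA=\partial_nP=0, &&x\in\partial\Omega,\ t>0.
\end{aligned}\right.
\end{equation}
We ask whether a hotspot can collapse to a point in finite time when $N=2$, which is the dimension of the application.

\medskip

We first review what is known. Local solutions of \eqref{full} were constructed by Rodr\'iguez and Bertozzi \cite{RB}. Solutions are global when $N=1$ \cite{RW}, when the factor $2$ in the drift is replaced by a number below $2/N$ \cite{Freitag}, and when the data are small \cite{AKL,TW}. Winkler \cite{W19} obtained generalized radial solutions in a disc. Recently Le \cite{Le} and Li and Xiang \cite{LX} obtained global classical solutions in the presence of quadratic logistic damping. Steady spikes and their stability were studied in \cite{KWW,BWW,BMW}.

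The closest work on singular behavior is due to Fuest and Heihoff \cite{FH}, who treated the reduced model in the first version of their paper and the model with removal in the second. Adapting a method of Winkler \cite{W22}, they showed for $N\geq3$ and large mass that $P$ becomes arbitrarily large in a singular limit in which $d\to\infty$. They noted that no blow-up result was available, and that the known proofs of blow-up for fully parabolic chemotaxis systems use energy functionals which exist only in special cases. To our knowledge, neither blow-up nor unbounded growth has been proved in the plane, for \eqref{full} or for \eqref{red}. We also mention that for $\ve=0$ the system \eqref{red} is of the type introduced by Othmer and Stevens \cite{OS}. Levine and Sleeman \cite{LS} found explicit singular solutions of such a system on an interval.

\medskip

Our starting point is the analysis of Berestycki, Mei and Wei \cite{BMW}. They work with the ratio $V=P/A^2$, in terms of which the flux of offenders is a multiple of $A^2\nabla V$. When $V$ is flat, $A$ solves a cubic equation. A spike then has the shape of the unique positive radial decaying solution \cite{Kwong} of
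\begin{equation}\label{eq-w}
\Delta w-w+w^3=0\quad\text{in }\R^2.
\end{equation}
We put $m_*=\int_{\R^2}w^2$. For $\alpha_0=0$ the system \eqref{red} has in $\R^2$ the exact solutions
\begin{equation}\label{family}
P=\frac1{\lambda^2}\,w^2\Big(\frac{x}{\ve\lambda}\Big),\qquad
A=a\,e^{(\lambda^{-2}-1)t}\,w\Big(\frac{x}{\ve\lambda}\Big),\qquad a,\lambda>0 .
\end{equation}
All of them have the same mass $\ve^2m_*$. This is the degeneracy which, in \cite[Section 5]{BMW}, produces unstable eigenvalues for large $\tau$ in two dimensions but not in one. We show that in \eqref{red} a small excess of mass moves the solution along the family \eqref{family} all the way to $\lambda=0$.

Let $\Omega=B_R\subset\R^2$, and let $X$ be the space of pairs of radial functions in $C^2(\overline{B_R})$ with zero normal derivative. Our results are the following three theorems.

\begin{thm}\label{thm1}
Let $\ve,d,R>0$ and $\alpha_0\ge0$, and let $\delta_*,\kappa>0$. There is a nonempty open set $\mathcal O\subset X$ of positive data $(A_0,P_0)$ with
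\[
\ve^2m_*<\int_{B_R}P_0<\ve^2(m_*+\delta_*)
\]
for which the classical solution of \eqref{red} exists up to a time $T<\infty$ and
\[
\|P(\cdot,t)\|_{L^\infty}\to\infty,\qquad\|A(\cdot,t)\|_{L^\infty}\to\infty\qquad\text{as }t\to T .
\]
\end{thm}

\begin{thm}\label{thm2}
For each solution in Theorem \ref{thm1} there are positive functions $\lambda(t)$ and $a(t)$ such that the following hold as $t\to T$.
\begin{itemize}
\item[(i)] Locally uniformly in $y\in\R^2$,
\[
\lambda^2P(\ve\lambda y,t)\to w^2(y),\qquad a^{-1}A(\ve\lambda y,t)\to w(y).
\]
\item[(ii)] For some $c>0$,
\[
c\,(T-t)\,|\log(T-t)|^{-\kappa}\le\lambda^2=o(T-t).
\]
Moreover $a\lambda^n\to\infty$ for every $n$.
\item[(iii)] $A$ and $P$ stay bounded outside every neighborhood of the origin, and $P(\cdot,t)\rightharpoonup m\delta_0+P_T$ as measures, where $P_T\in L^1(B_R)$ and $m\ge\ve^2m_*$.
\end{itemize}
\end{thm}

\begin{thm}\label{thm3}
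Let $(A_0,P_0)\in\mathcal O$ and $T$ be as in Theorem \ref{thm1}, and let $K>0$.
\begin{itemize}
\item[(i)] Let $\gamma_0\geq0$ and $D=d\tau$. For all large $\tau$, the solution of \eqref{full} with data $(A_0,P_0)$ satisfies $P(0,t)>K$ and $A(0,t)>K$ at some time $t<T$.
\item[(ii)] Let $\alpha_0=\gamma_0=0$, and fix any $\tau,D$ with $D/\tau=d$. For all small $\mu>0$, the solution of \eqref{full} with data $(\mu A_0,P_0)$ satisfies $P(0,t)>K$ at some time $t<T$.
\end{itemize}
\end{thm}

Theorem \ref{thm3} gives the unboundedness phenomenon of \cite{FH} in the plane, and in part (ii) no coefficient of the system has to vary. We do not claim blow-up for \eqref{full} itself. In fact $\int A\to\infty$ in Theorem \ref{thm2}, whereas $\int(A+\tau P)$ stays bounded on finite time intervals for \eqref{full}. So the removal term must eventually interfere with this collapse.

\medskip

That a small excess over $m_*$ drives a collapse, while it slowly leaks out of the core, is familiar from the cubic Schr\"odinger equation \cite{LPSS,MR}, and we borrow this picture. By analogy one may expect a log-log correction in (ii) and $m=\ve^2m_*$ in (iii). We prove neither. Following a parabolic singularity by repeated rescaling is also an established method, see \cite{BK}.

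Two ingredients are particular to the present problem. First, the linearization at \eqref{family} turns out to be a self-adjoint damped wave equation. This lets us treat every $d>0$, and not only the limit in which $V$ is flat. Second, we do not try to show that the leaked mass stays away. We use only that it is nonnegative and that it increases the excess if it comes back.

\medskip

Section \ref{sec2} contains the rescaling and some local estimates, and Section \ref{sec3} treats the linearized problem. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections \ref{sec4}, \ref{sec5} and \ref{sec6}, respectively.

From now on all functions are radial and $\ve=1$. The general case follows on replacing $x$, $d$, $R$ by $x/\ve$, $d/\ve^2$, $R/\ve$.

\section{Rescaling and local estimates}\label{sec2}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the scalar product of $L^2(\R^2)$, and $f(r)$ for the value of a radial function at $|y|=r$. The function $w$ is decreasing, $\nabla\log w$ and $\nabla^2\log w$ are bounded, and
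\begin{equation}\label{decay}
w(r)\asymp(1+r)^{-1/2}e^{-r},\qquad \lim_{r\to\infty}\frac{w'}{w}=-1,\qquad \|w\|_{L^2(|y|>r)}\le Ce^{-r}.
\end{equation}
Put
\[
Hf=\Delta f-f+w^2f=\frac1w\nabla\cdot\Big(w^2\nabla\frac fw\Big),\qquad L_0=H+2w^2,\qquad w_0=\frac12(w+y\cdot\nabla w).
\]
Then
\begin{equation}\label{ident}
Hw=0,\qquad L_0w=2w^3,\qquad L_0w_0=w,\qquad\langle w,w_0\rangle=0.
\end{equation}
The last identity is special to two dimensions.

\begin{lem}\label{lem:coer}
There is $c>0$ such that for radial $f\in H^1(\R^2)$
\[
-\langle Hf,f\rangle\ge c\|f\|_{H^1}^2\ \text{ if }f\perp w,\qquad
-\langle L_0f,f\rangle\ge c\|f\|_{H^1}^2\ \text{ if }f\perp w,\ f\perp w_0 .
\]
\end{lem}

The first inequality holds because $w$ is the ground state of $H$, whose essential spectrum is $(-\infty,-1]$. The second goes back to Weinstein \cite{Weinstein}. With the $L^2$ norm on the right it is \cite[Lemma 5.2]{Wei}, as used in \cite[Section 5]{BMW}, and the $H^1$ version follows at once.

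Positive data in $X$ give a unique positive classical solution of \eqref{red}, which is radial, conserves $\int P$, and can be continued as long as $P$ is bounded. This is standard, see \cite{Amann,FH}.

A \emph{frame} is a triple $(t_0,\lambda,a)$ with $\lambda,a>0$. In a frame we set
\begin{equation}\label{frame}
p(y,s)=\lambda^2P(\lambda y,t_0+\lambda^2s),\qquad u(y,s)=a^{-1}e^{(\lambda^2-1)s}A(\lambda y,t_0+\lambda^2s).
\end{equation}
On the disc $B_\cR$, $\cR=R/\lambda$, these functions solve the Neumann problem for
\begin{equation}\label{sys}
p_s=d\,\nabla\cdot(\nabla p-2p\nabla\log u),\qquad u_s=\Delta u-u+pu+\alpha(s),
\end{equation}
where $0\le\alpha(s)\le\alpha_0\lambda^2/a$ if $\lambda\le1$ and $s\geq0$. For $\alpha=0$ the pair $(w^2,w)$ is a steady state of \eqref{sys} in $\R^2$.

For given $u$ the first equation in \eqref{sys} is linear and preserves positivity and mass. Let $q\ge0$ be any solution of it. If $\varphi\in C^{1,1}$ is constant near $\partial B_\cR$, then
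\begin{equation}\label{test}
\frac{\mathrm d}{\mathrm ds}\int q\varphi=\int q\,\cG\varphi,\qquad\cG\varphi=d(\Delta\varphi+2\nabla\log u\cdot\nabla\varphi).
\end{equation}
If $\nabla\log u$ is bounded in $B_1(y_0)$, the local estimate of \cite{AS} gives
\begin{equation}\label{moser}
\sup_{B_{1/2}(y_0)}q(\cdot,s)\le C\sup_{(s-1)_+\le s'\le s}\int_{B_1(y_0)}q(\cdot,s').
\end{equation}
This holds for $s\ge1$, and for all $s\geq0$ if $q(\cdot,0)=0$ in $B_1(y_0)$. Finally, let $\varphi=Y_+^2$ with $Y=r^2-|y|^2$ or $Y=1-(|y|-3)^2$. Where $Y>0$ we have $\Delta\varphi=2|\nabla Y|^2+2Y\Delta Y$, and $\nabla Y\neq0$ where $Y=0$. Hence
\begin{equation}\label{bump}
\cG\varphi\ge-C\varphi\quad\text{if $\nabla\log u$ is bounded on the support of }\varphi .
\end{equation}

Away from the origin a radial function behaves like a function of one variable, and its mass is then a subcritical quantity. We therefore use the norm
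\[
\|f\|_*=\inf\big\{\|f_1\|_{L^2}+\|f_2\|_{L^1}:\ f=f_1+f_2,\ f_1,f_2\text{ radial},\ f_2=0\text{ in }B_1\big\}.
\]
Radial $H^1$ functions are bounded outside $B_1$, so $\|f\|_{H^{-1}}\le C\|f\|_*$. Let $e^{s\Delta}$ be the Neumann heat semigroup of $B_\cR$.

\begin{lem}\label{lem:heat}
Let $\cR\ge1$, $S>0$, and let $W>0$ satisfy $|\nabla\log W|\le K$. Then for $0<s\le S$
\[
e^{s\Delta}W\le CW,\qquad|e^{s\Delta}(Wf)|\le Cs^{-1/2}\|f\|_*\,W,
\]
where $C$ depends only on $S$ and $K$.
\end{lem}

\begin{proof}
The kernel is at most $Cs^{-1}e^{-|y-y'|^2/(Cs)}$. This follows by scaling from the bound on the unit disc \cite{Davies}. The ratio $W(y')/W(y)\le e^{K|y-y'|}$ only changes $C$. The Gaussian has $L^2$ norm at most $Cs^{-1/2}$, and its mean over any circle $|y'|=r\geq1$ is at most $Cs^{-1/2}$.
\end{proof}

For a set $\Sigma$ we write $\cN(s;\Sigma)=\|p(\cdot,s)\|_{L^\infty(\Sigma)}+\|\nabla\log u(\cdot,s)\|_{C^{1/2}(\Sigma)}$.

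\begin{lem}\label{lem:reg}
Let $\cR\geq1$, $\varrho\geq0$ and $\Sigma_r=\{y\in B_\cR:||y|-\varrho|<r\}$. Let $(p,u)$ solve \eqref{sys} for $s_0\le s<s_1$, and assume that for some $u_*,K>0$ and all these $s$
\[
K^{-1}\le u/u_*\le K\ \text{ in }\Sigma_1,\qquad\alpha\le Ku_*,\qquad\|p\one_{\Sigma_1}\|_*\le K .
\]
Then $\cN(s;\Sigma_{1/2})\le C(K)$ for $s\ge s_0+1$. If also $\cN(s_0;\Sigma_1)\le K'$, then $\cN(s;\Sigma_{1/2})\le C(K,K')$ for all $s\in[s_0,s_1)$.
\end{lem}

\begin{proof}
We may take $u_*=1$ and work on time intervals of length at most one. Write $u$ as the Duhamel integral of $(pu+\alpha)\one_{\Sigma_1}$ plus a solution of $u_s=\Delta u-u$ in $\Sigma_1$. By Lemma \ref{lem:heat} the first part is bounded, and hence so is the second, which is therefore smooth in smaller shells. The gradient of the heat kernel is at most $Cs^{-1/2}$ times a Gaussian. Interpolating between $L^1$ and $L^\infty$, we see that $\nabla e^{s\Delta}f$ is at most $Cs^{-7/8}\|f\|_*$ in $L^4$ of every unit ball. Thus $\nabla\log u$ is locally bounded in $L^\infty_sL^4_y$. Such a drift is subcritical, so $p$ is bounded in a smaller shell \cite{AS,LSU}. The equation for $u$ now has a bounded source, which gives the $C^{1,1/2}$ estimate. With the bound $K'$, each of these steps holds up to the time $s_0$.
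\end{proof}

\section{A linear evolution problem}\label{sec3}

Substituting $p=w^2+wg$ and $u=w+\phi$ in \eqref{sys}, we are led to the system
\begin{equation}\label{lin}
g_s=dH(g-2\phi)+\Phi_1,\qquad\phi_s=H\phi+w^2g+\Phi_2\qquad\text{in }\R^2
\end{equation}
for $Z=(g,\phi)$. In the scalar product with norm $(\|g\|^2+2d\|\phi\|^2)^{1/2}$, its principal part has the coercive form $d\int(|\nabla g|^2-2\nabla g\cdot\nabla\phi+2|\nabla\phi|^2)$. Hence \eqref{lin} generates an analytic semigroup on $L^2\times L^2$, and for every $S>0$
\begin{equation}\label{duh}
\sup_{[0,S]}\|Z\|\le C(S)\Big(\|Z(0)\|+\sup_{[0,S]}\|\Phi\|_{H^{-1}}\Big).
\end{equation}

The tangent space of the family \eqref{family} is spanned by
\[
Z_1=(0,w),\qquad Z_2=(4w_0,2w_0).
\]
Define
\[
\ell_1(Z)=\frac{\langle\phi,w\rangle}{m_*},\qquad\ell_2(Z)=\frac{\langle g+2d\phi,w_0\rangle}{4(1+d)\|w_0\|^2},\qquad\cP Z=Z-\ell_1(Z)Z_1-\ell_2(Z)Z_2 .
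\]
By \eqref{ident}, $\ell_i(Z_j)=\delta_{ij}$, so $\cP$ is a bounded projection.

\begin{prop}\label{prop:lin}
There are $C_0,\gamma,c_0>0$, depending only on $d$, such that every radial solution of \eqref{lin} with $\Phi=0$ and $M=\langle g(0),w\rangle$ satisfies
\begin{align}
\ell_2(Z(s))&=\ell_2(Z(0))+c_0Ms,\label{drift}\\
\|\cP Z(s)\|&\le C_0\big(e^{-\gamma s}\|Z(0)\|+|M|\big).\label{gap}
\end{align}
\end{prop}

\begin{proof}
Since $Hw=0$, we have $\langle g,w\rangle=M$ for all $s$. Adding the two equations gives $(g+2d\phi)_s=dL_0g$. We pair this with $w_0$ and use $L_0w_0=w$. This proves \eqref{drift} with $c_0=d/(4(1+d)\|w_0\|^2)$.

Let $\Pi$ be the orthogonal projection onto $w^\perp$, and put $B=-H$ and $h=\Pi(g-2\phi)$. Up to a constant, $h/w$ is the variation of $V=p/u^2$. Since $2H\phi=Hg+Bh$, the system becomes
\begin{equation}\label{wave}
g_s=-dBh,\qquad h_s=-(d+1)Bh-\Pi L_0g .
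\end{equation}
Write $g=Mw/m_*+\beta w_0+g^\perp$ with $g^\perp\perp w,w_0$, and put $Q=-\langle L_0g^\perp,g^\perp\rangle$. By \eqref{ident},
\[
\Pi L_0g=\Pi L_0g^\perp+\frac{2M}{m_*}\Pi w^3,\qquad\langle L_0g^\perp,w_0\rangle=0 .
\]
Hence $Q_s=2d\langle L_0g^\perp,Bh\rangle$. This term cancels in
\[
\frac{\mathrm d}{\mathrm ds}\big(Q+d\langle Bh,h\rangle\big)=-2d(d+1)\|Bh\|^2+O(|M|\,\|Bh\|).
\]
By Lemma \ref{lem:coer}, $Q\asymp\|g^\perp\|_{H^1}^2$ and $\langle Bh,h\rangle\asymp\|h\|^2_{H^1}\le C\|Bh\|^2$. So \eqref{wave} also gives
\[
\frac{\mathrm d}{\mathrm ds}\langle g^\perp,h\rangle\ge Q-C\|g^\perp\|(\|Bh\|+|M|)-C\|Bh\|^2\ge\frac Q2-C\|Bh\|^2-CM^2 .
\]
For small $\eta>0$, the functional $\mathcal E=Q+d\langle Bh,h\rangle-\eta\langle g^\perp,h\rangle$ is therefore comparable to $\|g^\perp\|_{H^1}^2+\|h\|_{H^1}^2$ and satisfies $\mathcal E_s\le-2\gamma\mathcal E+CM^2$. By analyticity, $\mathcal E(1)\le C\|Z(0)\|^2$. Finally $2\phi-g+h$ is a multiple of $w$, so the distance from $Z$ to $\operatorname{span}\{Z_1,Z_2\}$ is at most $C(\|g^\perp\|+\|h\|+|M|)$. This proves \eqref{gap} for $s\geq1$. For $s\le1$ it follows from \eqref{duh}.
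\end{proof}

\begin{rem}
Eliminating $h$ from \eqref{wave} gives the damped wave equation
\[
B^{-1}g_{ss}+(d+1)g_s-d\,\Pi L_0g=0.
\]
In the formal limit $d=\infty$ we have $h=0$. For $M=0$, \eqref{lin} then becomes $\phi_s=L_0\phi-2m_*^{-1}\langle\phi,w\rangle w^3$. This is the nonlocal operator which appears in \cite[Section 5]{BMW} as $\tau\to\infty$.
\end{rem}

\section{The existence of blow-up solutions}\label{sec4}

We follow the solution over time intervals of a fixed rescaled length $S$, and change the frame at the end of each. We first describe a class of states close to $(w^2,w)$. We then show that one step preserves this class, and finally we iterate.

\subsection{Admissible states}
Fix an integer $k\ge3$ with $2/(k-1)\le\kappa$, and put
\[
\sigma=\frac1{5k},\qquad\xi=w^\sigma,\qquad\omega=w^{1-\sigma}.
\]
Fix $r_1\ge4$ with $w^2(r_1-1)\le1/2$, and $S\ge2$ with
\begin{equation}\label{S}
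e^{d\sigma S/4}\ge2,\qquad C_0e^{-\gamma S}\le\tfrac14,\qquad 8e^{-\sigma S}\le\tfrac14,\qquad c_0S\ge3 .
\end{equation}
Constants $\theta>0$ with $\theta\xi(0)\le1/2$, and $K_0,K_1,K_2\geq1$, will be chosen below in this order. The small parameter is the total excess of mass
\[
\delta=\int_{B_R}P_0-m_*>0 .
\]
Throughout this subsection and the next, $C$ and $O(\cdot)$ depend only on $d,k,S,\theta$. The symbol $o(1)$ denotes a quantity which tends to $0$ as $\delta\to0$, uniformly in all states, when $K_0,K_1,K_2$ are fixed. We let $\zeta_r$ be a radial cut-off which equals $1$ in $B_{r-1}$ and $0$ outside $B_r$, with derivatives bounded independently of $r$.

A \emph{state} is a frame together with a splitting $p(\cdot,0)=p_1+p_2$ into nonnegative radial functions. We call $p_1$ the core and $p_2$ the far part. We set
\begin{equation}\label{MFE}
M=\int p_1-m_*,\qquad F=\theta\int p_2\,\xi,\qquad E=\max\Big\{M,\ F+\frac M2\Big\}.
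\end{equation}
Thus $M$ is the excess of the core, and $F$ measures the far mass which is about to enter it. We define $\rho$, $\zeta$ and $W$ by
\begin{equation}\label{rho}
\xi(\rho)=E/\sqrt\delta,\qquad\zeta=\zeta_\rho,\qquad W=\omega+\omega(\rho).
\end{equation}
The state is \emph{admissible} if the following hold at $s=0$.
\begin{itemize}
\item[(A1)] $E>0$, $M+F\ge0$, $p_1=0$ outside $B_{3\rho/4}$, and $p_2=0$ in $B_3$.
\item[(A2)] $Z_0=(p_1/w-w,\ \zeta u-w)$ satisfies $\|Z_0\|\le K_1E$ and $|\ell_2(Z_0)|\le E$.
\item[(A3)] $|u-w|\le K_2EW$ in $B_\cR$.
\item[(A4)] $\cN(0;B_{\rho+3})\le K_0$.
\item[(A5)] $\alpha_0\lambda^2/a\le E\omega(\rho)$.
\end{itemize}

Since $\int p_2=\delta-M$ and $\theta\xi\le1/2$, condition (A1) gives
\begin{equation}\label{alg}
\begin{gathered}
0\le F+\frac M2\le\frac\delta2,\qquad E\le\delta,\qquad F\le 2E,\qquad|M|\le2E,\\
\int p_2\le3\delta,\qquad M+2F\geq E,\qquad M\geq E-3F .
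\end{gathered}
\end{equation}
In particular $E\le\xi(\rho)\le\sqrt E$, so $\rho\to\infty$ as $\delta\to0$ and $w(\rho)\le E^{5k/2}$. By \eqref{decay},
\begin{equation}\label{small}
\rho\le C|\log E|,\qquad e^{-\rho/2}=o(E^k),\qquad\delta\,\xi(\rho)=o(E).
\end{equation}

\subsection{The evolution over one step}

\begin{prop}\label{prop:step}
The constants $\theta,K_0,K_1,K_2$ can be chosen so that the following holds for small $\delta$. Consider an admissible state with
\begin{equation}\label{room}
\lambda\le1/2,\qquad\cR\ge3\rho .
\end{equation}
Then the solution exists for $0\le s\le S$, and there is an admissible state at the time $t_0'=t_0+\lambda^2S$ whose parameters satisfy
\begin{gather}
E'\ge E-E^k,\qquad F'+\frac{M'}2\ge\Big(F+\frac M2\Big)+F-o(E),\label{step1}\\
E-CF\le\log\frac\lambda{\lambda'}\le CK_1E,\qquad e^{S/2}\le\frac{a'}a\le e^{2S}.\label{step2}
\end{gather}
\end{prop}

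The proof consists of seven claims. We let $p_1$ and $p_2$ evolve separately by the linear equation in \eqref{sys}, so that $p=p_1+p_2$ at all times. Put $\Psi=\log(u/w)$ and consider the inequality
\begin{equation}\label{boot}
|u/w-1|+|\nabla\Psi|\le\delta^{1/7}\quad\text{in }B_{\rho+2}.
\end{equation}
In $B_{\rho+6}$ we have
\begin{equation}\label{zone}
EW/w\le CE/\xi(\rho)=C\sqrt\delta .
\end{equation}
So by (A3), (A4) and interpolation between $C^0$ and $C^{1,1/2}$, the left side of \eqref{boot} at $s=0$ is at most a constant times $\delta^{1/6}$. Let $s_*\in(0,S]$ be the supremum of the times up to which the solution exists and \eqref{boot} holds. Claims 1--4 refer to $0\le s<s_*$, and also to $s=s_*$ if the solution exists there.

\claim{1} We have $\|p_2\xi\|_*+\int p_2\xi\le CF+o(E)$ and $\|p_2\|_*\le C\delta$. At $s=S$, with $J=\int_{B_{r_1}}p_2$,
\begin{equation}\label{gain}
\sup_{B_{r_1}}p_2\le CF+o(E),\qquad\theta\int_{|y|\geq r_1}p_2\,\xi\ge2F-\frac J2-o(E).
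\end{equation}

\begin{proof}
By \eqref{eq-w},
\[
\cG\xi=d\sigma\xi\big(1-w^2+(1+\sigma)|\nabla\log w|^2+2\nabla\Psi\cdot\nabla\log w\big).
\]
So \eqref{boot} gives
\begin{equation}\label{Gxi}
\frac{d\sigma}4\zeta\xi-C\one_{B_{r_1-1}}-C\xi(\rho)\le\cG(\zeta\xi)\le C\zeta\xi+C\xi(\rho).
\end{equation}
The terms $\xi(\rho)$ and $(1-\zeta)\xi$ contribute $o(E)$ when integrated against $p_2$, by \eqref{alg} and \eqref{small}. Hence \eqref{test} and the upper bound in \eqref{Gxi} give $\int p_2\xi\le CF+o(E)$. Since $p_2$ vanishes initially in $B_3$, \eqref{moser} gives the same bound for $\sup_{B_1}p_2$ at all times, and for $\sup_{B_{r_1}}p_2$ at $s=S$. This proves all the upper bounds.

Next, \eqref{bump} with $r=r_1$ shows that $\int_{B_{r_1-1}}p_2(\cdot,s)\le CJ$ for all $s\le S$. The lower bound in \eqref{Gxi} and \eqref{S} then give
\[
\int_{|y|\geq r_1}p_2(\cdot,S)\,\xi\ge2\int p_2(\cdot,0)\,\xi-C_1J-o(E),
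\]
where $C_1$ does not depend on $\theta$. We now fix $\theta$ so that also $\theta C_1\le1/2$.
\end{proof}

\claim{2} We have $\int_{|y|\ge\rho-3}p_1\le Ce^{-3\rho}$, and $p_1\le Ce^{-3\rho}$ for $\rho-1\le|y|\le\rho$.

\begin{proof}
Choose a nondecreasing function $\vartheta(r)$ with $|\vartheta'|+|\vartheta''|\le C$ which vanishes for $r\le3\rho/4$ and equals $\rho/4-4$ for $r\ge\rho-3$. Then $\varphi=e^{12\vartheta}$ satisfies $\cG\varphi\le C\varphi$, and $\varphi=1$ on the initial support of $p_1$. So $\int p_1\varphi\le C$, which is the first estimate. The second follows from \eqref{moser}.
\end{proof}

\claim{3} Let $Z=(g,\phi)=(\zeta p_1/w-w,\ \zeta u-w)$, and let $\bar Z$ be the solution of \eqref{lin} with $\Phi=0$ and data $Z_0$. Then
\[
\|Z\|\le CK_1E,\qquad\|Z-\bar Z\|\le CF+o(E).
\]

\begin{proof}
We use the identities
\begin{gather*}
\nabla q-2q\nabla\log u=w^2\nabla(q/w^2)-2q\nabla\Psi,\\
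H\phi=\frac1w\nabla\cdot\big(w(w+\phi)\nabla\Psi+wu\nabla\zeta\big),
\end{gather*}
the first with $q=\zeta p_1=w(w+g)$. They show that $Z$ solves \eqref{lin} with $Z(0)=Z_0$ and
\begin{align*}
\Phi_1={}&\frac{2d}w\nabla\cdot\big(w(\phi-g)\nabla\Psi+wu\nabla\zeta\big)\\
&+\frac dw\big(p_1\Delta\zeta+2p_1\nabla\log u\cdot\nabla\zeta-2\nabla\cdot(p_1\nabla\zeta)\big),\\
\Phi_2={}&\zeta(p_1-w^2)(u-w)+\zeta p_2u+(1-\zeta)w^3+\zeta\alpha+u\Delta\zeta-2\nabla\cdot(u\nabla\zeta).
\end{align*}
We estimate these terms in $H^{-1}$, recalling that $\nabla\log w$ is bounded. Both $\phi-g$ and $\zeta(p_1-w^2)=wg+(1-\zeta)w^2$ vanish outside $B_\rho$. By \eqref{boot}, the two terms containing them are at most $o(1)\|Z\|+o(E)$. Since $\zeta u\le C\xi$, Claim 1 bounds $\zeta p_2u$ by $CF+o(E)$. All other terms are $o(E)$, by Claim 2, (A5) and \eqref{small}. Thus
\[
\|\Phi\|_{H^{-1}}\le o(1)\|Z\|+CF+o(E).
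\]
We apply \eqref{duh}, first to $Z$ and then to $Z-\bar Z$.
\end{proof}

Since $p-w^2=wg+(1-\zeta)p_1+p_2$, Claims 1--3 give
\begin{equation}\label{pstar}
\|p-w^2\|_*=o(1),\qquad\|(p-w^2)\xi\|_*\le CK_1E .
\end{equation}

\claim{4} We have $|u-w|\le(2e^{-\sigma s}K_2+CK_1)EW$ in $B_\cR$.

\begin{proof}
The function $\psi=u-\zeta_{2\rho}w$ satisfies the Neumann condition, and
\[
\psi_s-\Delta\psi+\psi=w^2\psi+(p-w^2)\psi+(p-w^2)\zeta_{2\rho}w+\alpha+O(w(2\rho)).
\]
By (A5) and \eqref{small}, $\alpha\le EW$ and $w(2\rho)=o(E)W$. From \eqref{eq-w} we have $\Delta\omega\le(1-\sigma)\omega$. Hence $\tilde W=\zeta_{2\rho}\omega+\omega(\rho)$ satisfies the Neumann condition and
\[
(\Delta-1)\tilde W\le-\sigma\tilde W,\qquad W/2\le\tilde W\le W .
\]
By comparison, $e^{s(\Delta-1)}W\le2e^{-\sigma s}W$.

Let $n(s)=\sup|\psi|/W$. Since $\psi=\phi$ in $B_{\rho-1}$, Claim 3 gives $\|w^2\psi/W\|\le CK_1E+o(1)n$. Since $w/W\le\xi$, \eqref{pstar} bounds the next two terms, divided by $W$, by $o(1)n+CK_1E$ in the norm $\|\cdot\|_*$. Duhamel's formula and Lemma \ref{lem:heat} yield
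\[
n(s)\le2e^{-\sigma s}K_2E+CK_1E+o(1)\sup_{[0,s]}n .
\]
So $\sup n\le C(K_1+K_2)E$, and the last term is $o(E)$. The claim follows.
\end{proof}

\claim{5} We have $s_*=S$, the solution exists on $[0,S]$, and $\cN(S;B_{\rho+5})\le C$.

\begin{proof}
On $[0,s_*)$ the function $u$ is bounded, $u\ge e^{-s}\min u(\cdot,0)>0$, and $\|p\|_*\le C$. By Lemma \ref{lem:reg}, $p$ is bounded in $B_\cR\times[0,s_*)$, with a bound that may depend on the solution. So the solution continues beyond $s_*$.

By Claim 4 and \eqref{zone}, $|u/w-1|\le C(K_1+K_2)\sqrt\delta$ in $B_{\rho+6}$. Also $\alpha\le\sqrt\delta\,w(\rho)$. So Lemma \ref{lem:reg} applies with $u_*=w(\varrho)$ and $K=C$ for all $\varrho\le\rho+5$. With (A4) it bounds $\cN(s;B_{\rho+2})$ in terms of $K_0$. By interpolation, the left side of \eqref{boot} is again at most a constant times $\delta^{1/6}$. Hence $s_*=S$. The first part of Lemma \ref{lem:reg} gives the bound at $s=S$, which does not involve $K_0$.
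\end{proof}

We now define the new state. Until the end of the proof all functions are taken at $s=S$. We move the tail of the core to the far part, and we move the far mass in $B_{r_1}$ to the core:
\[
p_1^\sharp=p_1\one_{B_{\rho/2}}+p_2\one_{B_{r_1}},\qquad p_2^\sharp=p-p_1^\sharp\geq0 .
\]
Put
\[
Z^\sharp=(g^\sharp,\phi^\sharp)=(p_1^\sharp/w-w,\ u-w)\one_{B_{\rho/2}},\qquad\beta_i=\ell_i(Z^\sharp).
\]
By Claims 1 and 3, $Z^\sharp=\bar Z\one_{B_{\rho/2}}+O(F)+o(E)$ in $L^2$. The functions $w$ and $w_0$ have $L^2$ norm $o(1)$ outside $B_{\rho/2}$. Hence
\[
\ell_i(\bar Z\one_{B_{\rho/2}})=\ell_i(\bar Z)+o(E),\qquad\cP(\bar Z\one_{B_{\rho/2}})=(\cP\bar Z)\one_{B_{\rho/2}}+o(E).
\]
The first component of $Z_0$ has scalar product $M$ with $w$. So Proposition \ref{prop:lin} and \eqref{S} give
\begin{equation}\label{beta}
\begin{gathered}
|\beta_1|+|\beta_2|\le CK_1E,\qquad\beta_2=\ell_2(Z_0)+c_0SM+O(F)+o(E),\\
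\|\cP Z^\sharp\|\le\tfrac14K_1E+CE .
\end{gathered}
\end{equation}
With $\nu=1+\beta_2$, the new state is
\[
\lambda'=\lambda/\nu,\qquad a'=\nu(1+\beta_1)e^{(1-\lambda^2)S}a,\qquad p_i'(\nu y)=\nu^{-2}p_i^\sharp(y).
\]
Then $u'(\nu y)=u(y)/(\nu(1+\beta_1))$. Note that $|\nu-1|\rho=o(1)$ by \eqref{small}.

\claim{6} The estimates \eqref{step1} and \eqref{step2} hold, and the new state satisfies (A1).

\begin{proof}
By Claims 2 and 3 and \eqref{small}, the mass lost by the core is
\[
\int_{|y|\geq\rho/2}p_1\le\|w\|_{L^2(|y|>\rho/2)}\|w+g\|+Ce^{-3\rho}\le E^k .
\]
Hence $M+J-E^k\le M'\le M+J$. In $B_\rho$ we have $\xi(\nu y)=(1+o(1))\xi(y)$, and outside $B_\rho$ both weights are at most $C\xi(\rho)$. So
\[
F'=\theta\int_{|y|\geq r_1}p_2\,\xi+o(E).
\]
Now \eqref{gain} gives the second inequality in \eqref{step1}, and Claim 1 gives $E'\le CE$. By \eqref{alg} we also get
\[
M'+F'\ge M+2F-o(E)\ge E-o(E)>0 .
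\]
If $E=M$, then $E'\ge M'\ge E-E^k$. Otherwise $E=F+M/2\le2F$, and the second inequality in \eqref{step1} gives $E'\ge E$. This proves \eqref{step1}. It follows that $\rho-C\le\rho'\le\rho+1$, so the conditions on the supports in (A1) hold.

Finally, \eqref{beta}, (A2), \eqref{alg} and $c_0S\geq3$ give
\[
\log\nu\ge c_0S(E-3F)-2E-CF\ge E-CF .
\]
The other bounds in \eqref{step2} are immediate.
\end{proof}

\claim{7} For suitable $K_0,K_1,K_2$, the new state satisfies (A2)--(A5).

\begin{proof}
By Claim 5, (A4) holds if $K_0$ is a large enough constant. Since $E'\geq(1-o(1))E$, we have $\omega(\rho')\ge(1-o(1))\omega(\rho)$. Together with $a'\ge e^{S/2}a$, this gives (A5).

Put $w_\nu(y)=\nu w(\nu y)$. For $|y|<\rho/2$,
\[
Z_0'(\nu y)=\Big(\frac{p_1^\sharp-w_\nu^2}{\nu w_\nu},\ \frac{u-(1+\beta_1)w_\nu}{\nu(1+\beta_1)}\Big)(y).
\]
In this ball $w_\nu=(1+o(1))w$ and $w_\nu=w+2\beta_2w_0+O(\beta_2^2(1+|y|)^2w)$. So the two numerators equal
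\[
w(g^\sharp-4\beta_2w_0)\qquad\text{and}\qquad\phi^\sharp-\beta_1w-2\beta_2w_0,
\]
up to errors $o(E)(1+|y|)^2w^2$ and $o(E)(1+|y|)^2w$. Outside this ball $|Z_0'(\nu y)|\le Cw(\nu y)$, which is $o(E)$ in $L^2$. Hence
\[
Z_0'(\nu\,\cdot)=\cP Z^\sharp+o(E)\quad\text{in }L^2 .
\]
Since $\ell_2\circ\cP=0$ and $\|w_0(\nu\,\cdot)-w_0\|=o(1)$, we obtain $\ell_2(Z_0')=o(E)$. By \eqref{beta}, $\|Z_0'\|\le(K_1/4+C)E$. As $E'\ge E/2$, (A2) holds once $K_1\ge4C$.

For (A3), note that $|w_\nu-w|\le C|\beta_2|\omega$ in all of $\R^2$. Also $W(y)\le3W'(\nu y)$, as one sees by considering $|y|\le\rho$ and $|y|>\rho$ separately. By Claim 4 and \eqref{S},
\[
|u'-w|\le4(2e^{-\sigma S}K_2+CK_1)EW'\le\big(\tfrac14K_2+CK_1\big)EW' .
\]
So (A3) holds once $K_2\ge4CK_1$.
\end{proof}

This completes the proof of Proposition \ref{prop:step}. The constants $K_0,K_1,K_2$ only had to be large enough, in this order. From now on $C$ may depend on them.

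\subsection{Proof of Theorem \ref{thm1}}
We first construct admissible data. For small $\delta_1>0$ define $\rho_1$ by $\xi(\rho_1)=\sqrt{\delta_1}$. In a frame $(0,\lambda_0,a_0)$ take
\[
p=\Big(1+\frac{\delta_1}{m_*}\Big)\zeta_{\rho_1/2}\,w^2+\varsigma,\qquad u=\zeta_{2\rho_1}w+\delta_1\omega(\rho_1),\qquad p_1=p\one_{B_{2\rho_1/3}}.
\]
Here we choose $\lambda_0$ small, then $a_0$ large and the constant $\varsigma>0$ small. Then $\delta$ and $M$ equal $(1+o(1))\delta_1$, and
\[
F=o(\delta_1),\qquad E=M,\qquad\rho=\rho_1+o(1),\qquad Z_0=\Big(\frac{\delta_1}{m_*}w,\,0\Big)+o(\delta_1).
\]
Since $\langle w,w_0\rangle=0$, we have $\ell_2(Z_0)=o(E)$. Also $|u-w|\le2EW$, and $\cN(0;B_{\rho+3})\le C$ with $C$ independent of $K_0$. So (A1)--(A5) hold with strict inequalities. They persist under small perturbations in $X$, with the same frame and the same radius of splitting. This defines $\mathcal O$.

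We apply Proposition \ref{prop:step} repeatedly, and denote the quantities of the $j$-th state by $t_j,\lambda_j,a_j,M_j,F_j,E_j,\rho_j$. Suppose that $j$ steps have been made. We sum the second inequality in \eqref{step1} and recall that $0\le F+M/2\le\delta/2$. For $i<j$ this gives
\[
\sum_{l=i}^{j-1}F_l\le\frac\delta2+o(1)\sum_{l=i}^{j-1}E_l .
\]
Hence, by \eqref{step2} and for small $\delta$,
\begin{equation}\label{shrink}
\log\frac{\lambda_i}{\lambda_j}\ge\frac12\sum_{l=i}^{j-1}E_l-1 .
\end{equation}
The first inequality in \eqref{step1} gives $|\log E_j|\le|\log E_0|+\sum_{l<j}E_l$. By \eqref{small} and \eqref{shrink},
\[
\lambda_j\le3\lambda_0,\qquad\lambda_j\rho_j\le C\lambda_0|\log E_0| .
\]
So \eqref{room} holds at every step if $\lambda_0$ is small, and the iteration never stops.

From $E_{j+1}\ge E_j-E_j^k$ we get $E_{j+1}^{1-k}\le E_j^{1-k}+k$, and so
\begin{equation}\label{Elow}
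E_{j+n}\ge c\min\{E_j,\ n^{-1/(k-1)}\}.
\end{equation}
Since $k\geq3$, \eqref{shrink} now gives
\begin{equation}\label{lam}
\lambda_{j+n}\le3\lambda_j\exp\big(-c\min\{nE_j,\sqrt n\}\big).
\end{equation}
Therefore $T=\lim t_j$ is finite, and
\begin{equation}\label{time}
T-t_j=S\sum_{n\ge0}\lambda_{j+n}^2\le C\lambda_j^2/E_j .
\end{equation}
During the $j$-th step, \eqref{boot} and \eqref{pstar} give $A(0,t)\ge ca_j$ and $\|P(\cdot,t)\|_{L^\infty}\ge c\lambda_j^{-2}$. Both tend to infinity. The theorem follows. \qed

\section{The behavior of the solutions near the blow-up time}\label{sec5}

We now use the $j$-th frame on the whole interval $0\le s<S_j=(T-t_j)/\lambda_j^2$.

\begin{lem}\label{lem:ext}
For $\beta>0$ and $\varrho\ge2$ there is $C=C(\beta,\varrho)$ with the following property. If $E_j\ge\beta$, then $S_j\le C$, and in the $j$-th frame
\[
u+p+|\nabla\log u|\le C\qquad\text{for }y\in B_\cR,\quad 2\le|y|\le\varrho,\quad 2\le s<S_j .
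\]
\end{lem}

\begin{proof}
The bound on $S_j$ is \eqref{time}. During step $j+n$ we have $u\le Ce^{2Sn}$ by \eqref{step2} and Claim 4, while $S_j-s\le Ce^{-c\sqrt n}$ by \eqref{lam}. Hence
\begin{equation}\label{subexp}
\|u(\cdot,s)\|_{L^\infty}^2\,e^{-1/(64(S_j-s))}\le C .
\end{equation}
Let $\vartheta$ be a radial cut-off which vanishes in $B_{1/4}$ and equals $1$ outside $B_{1/2}$. Put
\[
\varphi=\vartheta\exp\Big(-|y|-\frac{(3/4-|y|)_+^2}{8(S_j-s)}\Big).
\]
A direct computation gives
\[
|\nabla\varphi|^2+\varphi\varphi_s\le C\varphi^2+C|\nabla\vartheta|^2e^{-1/(64(S_j-s))}.
\]
We multiply the equation for $u$ by $u\varphi^2$ and use \eqref{subexp}:
\[
\frac12\frac{\mathrm d}{\mathrm ds}\int u^2\varphi^2+\int|\nabla(u\varphi)|^2\le\int pu^2\varphi^2+C\int u^2\varphi^2+C .
\]
The function $u\varphi$ is radial and vanishes in $B_{1/4}$, so $\|u\varphi\|_{L^\infty}^2\le C\|u\varphi\|_{L^2}\|\nabla(u\varphi)\|_{L^2}$. Since $\int p=m_*+\delta$, the term containing $p$ can be absorbed. Hence $\int u^2\varphi^2\le C$.

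For $|y|\geq3/4$, $u$ solves a parabolic equation in one variable whose potential is bounded in $L^\infty_sL^1$. The local maximum estimate \cite[Chapter III]{LSU} gives $u\le C$ for $1\le|y|\le\varrho+1$ and $s\ge1$. On the same set $u\ge e^{s(\Delta-1)}u(\cdot,0)\ge c$, because $u(\cdot,0)\ge w/2$ in $B_1$. Lemma \ref{lem:reg} finishes the proof.
\end{proof}

\begin{lem}\label{lem:E}
We have $E_j\to0$.
\end{lem}

\begin{proof}
Suppose that $E_j\ge\beta>0$ for infinitely many $j$. For such $j$ we work in the $j$-th frame with $\varphi=(1-(|y|-3)^2)_+^2$. At $s=S$ we have $\int p\varphi\ge c$ by \eqref{pstar}. By Lemma \ref{lem:ext} and \eqref{bump}, $\int p\varphi\ge c(\beta)$ for $S\le s<S_j$. Thus the annulus $2\lambda_j<|x|<4\lambda_j$ carries mass at least $c(\beta)$ at all times in $[t_{j+1},T)$. Infinitely many of these annuli are disjoint, which contradicts the conservation of mass.
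\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
For $t=t_j+\lambda_j^2s$ with $0\le s<S$, put $\lambda(t)=\lambda_j$ and $a(t)=a_je^{(1-\lambda_j^2)s}$.

(i) By Lemma \ref{lem:E}, Claim 4 and \eqref{pstar}, $u\to w$ uniformly and $p\to w^2$ in $L^1_{\rm loc}$. On any fixed ball, $p$ and $\nabla\log u$ are uniformly bounded during the current step and the preceding one. So $p$ is uniformly H\"older continuous there \cite{AS}, and its convergence is locally uniform.

(ii) By Lemma \ref{lem:E} and \eqref{step2}, $\lambda_{j+1}/\lambda_j\to1$. Hence $(T-t_j)/\lambda_j^2\to\infty$, and $T-t$ is comparable to $T-t_j$ on the $j$-th step. Since $a_{j+1}\geq e^{S/2}a_j$, we also get $a\lambda^n\to\infty$ for every $n$. By \eqref{Elow}, \eqref{lam} and \eqref{time}, for large $j$,
\[
T-t_j\le C\lambda_j^2\,j^{1/(k-1)},\qquad T-t_j\le Ce^{-c\sqrt j},
\]
with constants depending on the solution. The second bound gives $j\le C|\log(T-t_j)|^2$. We insert this in the first and use $2/(k-1)\le\kappa$.

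(iii) Given $r>0$, fix $j$ with $2\lambda_j\le r$. Lemma \ref{lem:ext} with $\beta=E_j$ and $\varrho=R/\lambda_j$ bounds $A$, $P$ and $\nabla\log A$ for $|x|\ge r$ up to the time $T$. So $P$ is H\"older continuous up to $T$ away from the origin, and converges there to a function $P_T$. By Fatou's lemma $P_T\in L^1$. The remaining mass $m$ is concentrated at the origin, and $m\ge m_*$ by (i).
\end{proof}

\section{Unbounded growth in the full model}\label{sec6}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $(A,P)$ be the solution of \eqref{red} with data $(A_0,P_0)$. By Theorem \ref{thm2} there is $t<T$ with $P(0,t)>K$ and $A(0,t)>K$.

In case (i), the system \eqref{full} is \eqref{red} with the additional term $\tau^{-1}(\gamma_0-PA)$ in the second equation. In case (ii), we divide the attractiveness by $\mu$. The resulting pair has data $(A_0,P_0)$ and solves \eqref{red} with the additional term $-\mu\tau^{-1}PA$.

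In both cases we have a perturbation of order zero which depends smoothly on a small parameter. On $[0,t]$ the unperturbed solution is classical and $A$ is bounded away from zero. By continuous dependence for quasilinear parabolic systems \cite{Amann}, the perturbed solutions exist on $[0,t]$ and converge uniformly to $(A,P)$ as $\tau\to\infty$, respectively as $\mu\to0$. This proves both statements.
\end{proof}

\end{document}
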